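\documentclass[11pt,leqno,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newenvironment{display}[1]{\refstepcounter{equation}\label{#1}%
\begin{list}{}{\leftmargin 14mm\labelwidth 14mm\labelsep 0mm\parsep 1mm}%
\item[\rm(\theequation)\hfill]}{\end{list}}
\newcommand{\rf}[1]{{\rm(\ref{#1})}}

\begin{document}

\begin{center}
{\large\bf\boldmath A SHORT PROOF FOR $k$ PARTIALLY DISJOINT PATHS\\[2mm]
IN A DIRECTED GRAPH ON A SURFACE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\small{\bf Abstract.}
The {\em partially disjoint paths problem} asks for directed paths between $k$ given pairs of
vertices of a directed graph, certain specified pairs of the paths being vertex-disjoint.
Schrijver showed that it has a polynomial-time algorithm when $k$ is fixed and the graph is planar
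or lies on a fixed compact surface, even if each edge is open to only some of the paths.

We give a short proof of this theorem.
All paths from the sources lift to one disc of polynomial size in the universal cover of the
punctured surface.
Once the ends of the lifts are chosen, deciding which faces lie to the left of which path is an
explicit instance of 2-satisfiability.

}

\section{Introduction}

This paper is about the $k$ {\em partially disjoint paths problem}, which we take in the following
form (where $[k]:=\{1,\ldots,k\}$):
\begin{display}{problem}
{\em given:} a directed graph $D=(V,E)$ with {\em terminals} $r_1,s_1,\ldots,r_k,s_k\in V$,
a collection $F$ of two-element subsets of $[k]$, and a set $K_e\subseteq[k]$ for each $e\in E$,

{\em find:} directed paths $P_1,\ldots,P_k$ such that $P_i$ runs from $r_i$ to $s_i$ along edges
$e$ with $i\in K_e$, and $P_i$ and $P_j$ share no vertex if $\{i,j\}\in F$.
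\end{display}
Schrijver \cite{S15} proved that \rf{problem} is solvable in polynomial time for fixed $k$ and
planar $D$, and indicated how the proof carries over to any fixed compact surface.
We give a short proof of the whole statement, nonorientable surfaces included.
The running time is $n^{O(k(k+\gamma))}$, where $n:=|V|+|E|+k$ and $\gamma$ is the Euler genus of
the surface.
So for planar graphs the exponent is $O(k^2)$, as in \cite{S15}.

The case in which $F$ contains all pairs was settled earlier by Schrijver, in \cite{S94} for the
plane and in \cite{S12} for orientable surfaces.
Already this case is NP-complete for planar graphs if $k$ is part of the input (Lynch \cite{L}), and
for general directed graphs if $k=2$ (Fortune, Hopcroft, and Wyllie \cite{FHW}).
For planar graphs it is fixed parameter tractable
(Cygan, Marx, Pilipczuk, and Pilipczuk \cite{CMPP}).

For general $F$, the proof in \cite{S15} is the only one we know of.
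It encodes a solution as a flow with values in a graph group, and solves a cohomology feasibility
problem over that group by an iterative procedure.
Most of the work goes into the order, convexity, and periodicity properties of graph groups that
are needed to justify this procedure and to bound its length.
None of this is needed here.
Our proof has three steps:
\begin{display}{steps}
(i) Make holes in the surface at the terminals and at a few other places, and cut it open to a disc.

(ii) List polynomially many homotopy types, among which is the type of every simple path in $D$.
Each initial part of a simple path is again simple.
Hence polynomially many copies of the disc can be glued to a single disc $B$ that contains a lift
of {\em every} $r_i-s_i$ path.

(iii) Try all choices for the ends of the $k$ lifts in $B$.
For each choice, take a $0,1$ variable for each path and each face in $B$, telling whether the face
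is to the left of the path.
Every requirement in \rf{problem} then becomes a set of conditions on two variables each.
\end{display}
Steps (i) and (ii) form Section \ref{curves}, and step (iii) forms Section \ref{paths}.
Besides elementary topology of surfaces, we use only that 2-satisfiability is solvable in
polynomial time \cite{APT}: given conditions on $0,1$ variables, each involving at most two of
them, one can find a solution or conclude that there is none.

Several ingredients are taken from earlier work.
The plan of enumerating topological types and solving each type by labelling the faces, with
conditions on faces that share a vertex, is Schrijver's \cite{S94,S15}, and 2-satisfiability is
one of the layers of \cite{S15}.
Describing a planar flow by numbers on the faces is classical (Hassin \cite{H});
Najar and Zabokritskiy \cite{NZ} recently combined it with 2-satisfiability to find two disjoint
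shortest paths.
Frank and Schrijver \cite{FS} and Schrijver \cite{S91} used the universal cover for disjoint paths
of prescribed homotopy in undirected graphs.
The cutting in (i) is the tree-cotree construction (cf.\ Eppstein \cite{E}).
The count of simple curves in (ii) is a form of the argument of Birman and Series \cite{BS};
related enumerations occur in \cite{CCELW,S94,S15}.
Finite parts of the universal cover are a standard tool for finding shortest homotopic paths
(Colin de Verdi\`ere and Erickson \cite{CE}).
What we add is to apply the count to all initial parts of the paths, so that the relevant part of
the cover is small and known in advance, and to write down the system \rf{system} on that part.

\section{Simple curves on a surface}\label{curves}

Let $D$ be embedded on a compact surface $\Sigma$.
The embedding is given combinatorially; on a fixed surface, an embedding can be found in linear
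time if one exists (Mohar \cite{M}).
We may suppose that $D$ is weakly connected, since its components can be treated separately.
We may also suppose that $\Sigma$ is connected and has no boundary, and that all faces of $D$ are
open discs.
For this, replace $\Sigma$ by a thin neighbourhood of $D$ with a disc attached to each boundary
component, which does not increase the Euler genus $\gamma$.

Paths have no repeated vertices, and curves are piecewise linear.
A {\em crosscut} of a surface with boundary is a simple curve that has its two ends, and no other
point, on the boundary.

\subsection{Cutting the surface}

\begin{proposition}\label{cut}
By adding $2k$ vertices and $2k$ edges, problem \rf{problem} can be reduced in polynomial time to
the case where $D$ is embedded on a surface $S$ with boundary, on which $m<6k+3\gamma$ disjoint
crosscuts, the {\em seams}, are given such that:
\begin{display}{normal}
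{\rm(i)} cutting $S$ along the seams gives a closed disc $\Delta$;

{\rm(ii)} no vertex lies on a seam, and each edge meets the seams in at most one point, where it
crosses;

{\rm(iii)} the terminals are distinct, and they are precisely the points of $D$ on the boundary of
$S$;

{\rm(iv)} there is only one edge at $r_i$, leaving $r_i$, and only one at $s_i$, entering $s_i$;
these edges miss the seams and have $K_e=\{i\}$.
\end{display}
\end{proposition}

\begin{proof}
For each terminal choose an incident face, and {\em mark} the corresponding vertex of the dual
graph $D^*$.
Take a spanning tree $T$ of $D$, ignoring directions, and let $C$ arise from $D^*$ by deleting the
edges that cross $T$.
This merges the faces of $D^*$ along a tree.
So $C$ has only one face, which is an open disc, and $C$ is connected.

Delete unmarked vertices of degree 1 from $C$ as long as there are any, and then suppress the
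unmarked vertices of degree 2.
The face remains a disc, and now all unmarked vertices have degree at least 3.
Let $C$ have $m$ edges.
By Euler's formula it has $m+1-\gamma$ vertices, at most $2k$ of which are marked.
Hence $2m\geq 3(m+1-\gamma-2k)$, and so $m<6k+3\gamma$.

Let $S$ arise from $\Sigma$ by removing a small open disc, a {\em hole}, around each vertex of $C$.
The remaining parts of the edges of $C$ are the seams.
This gives (i) and (ii).
Finally, replace each terminal by a new terminal on the boundary of the hole in its chosen face.
Join the old and the new terminal by an edge that runs through this face between two consecutive
edges of $D^*$, with direction and set $K_e$ as in (iv).
The new instance is equivalent to the old one.
\end{proof}

From now on we assume \rf{normal}, and $n$ refers to the new instance.

\subsection{Enumerating words of simple curves}

Seam number $l$ gives two arcs on the boundary of $\Delta$, called {\em sides}, which we label
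$a_l$ and $a_l^{-1}$.
Let $G$ be the free group generated by $a_1,\ldots,a_m$.
We only consider curves in $S$ that have their ends off the seams, meet the boundary of $S$ at most
in their ends, and meet the seams in finitely many points, all of them crossings.
The {\em word} of such a curve is the product in $G$ of the labels of the sides through which it
successively leaves $\Delta$.

\begin{proposition}\label{words}
In time $n^{O(m+1)}$ one can find a set $W\subseteq G$, with elements of length at most $n$, that
contains the word of each simple curve crossing the seams at most $n$ times.
\end{proposition}

\begin{proof}
Let $w\neq1$ be the word of such a curve.
Among the simple curves with word $w$, choose $Q$ with the least number $t$ of crossings.
So $1\leq t\leq n$.
The seams cut $Q$ into disjoint pieces in $\Delta$: a first piece, a last piece, and $t-1$
{\em chords}, which have both ends on sides.
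Go once around the boundary of $\Delta$, starting at the beginning of side $a_1$, and write down a
string as follows:
\begin{display}{code}
write $|$ at the beginning of each side, $\circ$ where the first piece ends, and $\bullet$ where
the last piece starts; for each chord, write an opening parenthesis at the end that is met first
and a closing parenthesis at the other end.
\end{display}

This string determines $w$.
Indeed, it shows the crossing points on each side in their order.
As we know in which direction sides $a_l$ and $a_l^{-1}$ are glued, we know which points on them
coincide in $S$.
As the chords are disjoint, they correspond to the matching pairs of parentheses.
So we can read off $w$ by starting at $\circ$ and alternately crossing a seam and following a
chord, until we reach $\bullet$.

Moreover, no opening parenthesis is directly followed by a closing one.
Otherwise $Q$ crosses a seam at a point $p$, goes back over the same seam at its next crossing $q$,
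and does not meet the seam between $p$ and $q$.
Replace the part of $Q$ from just before $p$ to just after $q$ by a curve running closely alongside
the seam.
The new curve is simple and has $t-2$ crossings.
Its word is still $w$, since we have only removed two consecutive inverse labels.
This contradicts the choice of $Q$.

So the string consists of $2m$ symbols $|$, one $\circ$, and one $\bullet$, each followed by fewer
than $n$ closing parentheses and then fewer than $n$ opening parentheses.
There are at most $(2m+2)^2n^{4m+4}$ strings of this form.
Try to read each of them as above, discarding it if the reading fails or takes more than $n$
crossings.
Let $W$ consist of $1$ and the words obtained.
\end{proof}

\subsection{The universal cover}

For each $w\in G$ take a copy $\Delta_w$ of $\Delta$, called a {\em tile}.
For all $w$ and $l$, glue side $a_l$ of $\Delta_w$ to side $a_l^{-1}$ of $\Delta_{wa_l}$, in the
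way these sides are glued in $S$.
The resulting surface $U$, with its natural projection onto $S$, is the universal cover of $S$.
A curve in $S$ with word $w$ has a unique lift starting in $\Delta_1$, and this lift ends in
$\Delta_w$.
Each $g\in G$ acts on $U$ as the homeomorphism that moves every $\Delta_w$ onto $\Delta_{gw}$ and
preserves the projection.
If $u\in\Delta_w$ and $u'\in\Delta_{w'}$ are lifts of the same vertex, then $u=gu'$ for exactly one
$g$, namely $g=w(w')^{-1}$.

Since $G$ is free, the tiles are glued in the pattern of a tree.
So an orientation of $\Delta_1$ extends to all of $U$, also if $S$ is nonorientable.
We fix this orientation; the maps $g$ need not preserve it.
Call the union of the tiles in a finite subtree a {\em patch}.
Each patch is a closed disc, as it can be built by attaching one tile at a time along one side.

For distinct boundary points $p,z,q$ of $U$, take a patch containing them and define
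\begin{equation}\label{sigma}
\sigma(p,z,q):=
\begin{cases}
1&\text{if $p,z,q$ occur in clockwise order around the patch,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The choice of the patch is irrelevant, since attaching a tile does not change this order.
A crosscut divides a disc into two discs, and each compact subset of $U$ lies in a patch.
Hence:
\begin{display}{jordan}\em
If $P$ is a crosscut of $U$ from $p$ to $q$, then $U\setminus P$ has two components, one to the left
and one to the right of $P$, and the closure of each is obtained by adding $P$.
A boundary point $z\neq p,q$ of $U$ is to the left of $P$ if and only if $\sigma(p,z,q)=1$.
\end{display}

\subsection{A disc containing all paths}

Take $W$ as in Proposition \ref{words}, write its elements as reduced words, and add all their
prefixes to $W$.
This multiplies $|W|$ by at most $n+1$, and makes
\begin{equation}
B:=\bigcup_{w\in W}\Delta_w
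\end{equation}
a patch.
Let $\hat D$ be the directed graph formed by those lifts of vertices and edges of $D$ that lie
entirely in $B$.
Each edge of $\hat D$ inherits its direction and its set $K_e$ from $D$.
Let $\hat r_i$ be the lift of $r_i$ in $\Delta_1$.

\begin{proposition}\label{lift}
Let $P$ be a directed $r_i-s_i$ path in $D$.
Then the lift $\hat P$ of $P$ starting at $\hat r_i$ is a path in $\hat D$ and a crosscut of $U$.
\end{proposition}

\begin{proof}
By \rf{normal}(iii) and (iv), $P$ is a crosscut of $S$, and so $\hat P$ is a crosscut of $U$.
Each initial part of $P$ that ends off the seams is a simple curve with at most $n$ crossings, by
\rf{normal}(ii).
So its word belongs to $W$, and its lift ends in $B$.
As $B$ is closed, it contains all of $\hat P$.
\end{proof}

\section{Partially disjoint paths}\label{paths}

\subsection{A 2-satisfiability problem}

The {\em faces} of $\hat D$ are the components of $B\setminus\hat D$.
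A face is {\em incident} with the vertices in its closure.
For an edge $e$ of $\hat D$, let $L(e)$ and $R(e)$ be the faces to its left and to its right,
which may coincide.

Choose for each $i\in[k]$ a lift $\hat s_i$ of $s_i$ in $B$, and put
$\sigma_i(z):=\sigma(\hat r_i,z,\hat s_i)$.
Take a variable $x_i(A)\in\{0,1\}$ for each $i\in[k]$ and each face $A$ of $\hat D$, and consider
the following system:
\begin{display}{system}
(i) $x_i(L(e))\geq x_i(R(e))$ for each $i$ and each edge $e$ of $\hat D$, with equality if
$i\notin K_e$;

(ii) $x_i(L(e))=1$ and $x_i(R(e))=0$ for each $i$, where $e$ is the edge leaving $\hat r_i$;

(iii) $x_i(A)=\sigma_i(g\hat r_j)$ or $x_j(A')=\sigma_j(g^{-1}\hat r_i)$, whenever $\{i,j\}\in F$,
$u$ and $u'$ are vertices of $\hat D$ and $g\in G$ with $u=gu'$, and $A$ and $A'$ are faces
incident with $u$ and $u'$, respectively.
\end{display}
Each of these conditions involves at most two variables.
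The idea behind (iii) is that, given two disjoint crosscuts, the parts of $U$ that they cut off
from each other do not touch.

\begin{proposition}\label{necessary}
If problem \rf{problem} has a solution, then system \rf{system} has a solution for some choice of
$\hat s_1,\ldots,\hat s_k$.
\end{proposition}

\begin{proof}
Let $P_1,\ldots,P_k$ solve \rf{problem}.
Let $\hat P_i$ be the lift of $P_i$ starting at $\hat r_i$, and let $\hat s_i$ be its end.
By Proposition \ref{lift}, $\hat s_i\in B$, and each face $A$ lies in one component of
$U\setminus\hat P_i$.
Set $x_i(A):=1$ if $A$ is to the left of $\hat P_i$, and $x_i(A):=0$ otherwise.
An edge $e$ on $\hat P_i$ has $x_i(L(e))=1$, $x_i(R(e))=0$, and $i\in K_e$.
Any other edge has $x_i(L(e))=x_i(R(e))$.
So (i) and (ii) hold.

Let $i,j,u,u',g,A,A'$ be as in (iii).
The crosscuts $P:=\hat P_i$ and $P':=g\hat P_j$ are disjoint, since they project onto $P_i$ and
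$P_j$.
Let $X$ be the closure of the component of $U\setminus P$ not containing $P'$, and let $X'$ be the
closure of the component of $U\setminus P'$ not containing $P$.
The set $X$ is connected, contains $P$, and misses $P'$.
So it lies in the component of $U\setminus P'$ that contains $P$.
Therefore $X\cap X'=\emptyset$.

Suppose that (iii) fails.
Since $x_i(A)\neq\sigma_i(g\hat r_j)$, we know by \rf{jordan} that $P$ separates $A$ from the point
$g\hat r_j$ of $P'$.
So $A\subseteq X$, and hence $u\in X$.
In the same way, $\hat P_j$ separates $A'$ from $g^{-1}\hat r_i$.
Applying $g$, we see that $P'$ separates $gA'$ from the point $\hat r_i$ of $P$.
So $gA'\subseteq X'$, and hence $u=gu'\in X'$.
This contradicts $X\cap X'=\emptyset$.
\end{proof}

\begin{proposition}\label{sufficient}
From a solution of \rf{system}, for any choice of $\hat s_1,\ldots,\hat s_k$, one obtains a
solution of \rf{problem} in time polynomial in $n|W|$.
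\end{proposition}

\begin{proof}
Let $Z_i$ be the set of edges $e$ of $\hat D$ with $x_i(L(e))\neq x_i(R(e))$.
By (i), each $e\in Z_i$ has $x_i(L(e))=1$, $x_i(R(e))=0$, and $i\in K_e$.

Consider a vertex $u$ of $\hat D$ that is not a lift of a terminal.
It lies in the interior of $B$.
When we go counterclockwise around $u$, the value of $x_i$ rises by 1 at each edge of $Z_i$ leaving
$u$, drops by 1 at each edge of $Z_i$ entering $u$, and does not change elsewhere.
So $Z_i$ has as many edges leaving $u$ as entering $u$.

Now start at $\hat r_i$ and follow unused edges of $Z_i$ as long as possible.
By (ii) there is a first step.
By the above, the walk ends at a lift of a terminal.
Its last edge $e$ has $i\in K_e$, so by \rf{normal}(iv) this terminal is $s_i$.
The projection of the walk therefore contains a directed $r_i-s_i$ path $P_i$, all of whose edges
$e$ have $i\in K_e$.

Suppose that $P_i$ and $P_j$ share a vertex $v$, where $\{i,j\}\in F$.
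Then $v$ has a lift $u$ on an edge of $Z_i$ and a lift $u'$ on an edge of $Z_j$.
Write $u=gu'$.
As $x_i$ takes both values on the faces incident with $u$, one of these faces, $A$, has
$x_i(A)\neq\sigma_i(g\hat r_j)$.
Likewise, some face $A'$ incident with $u'$ has $x_j(A')\neq\sigma_j(g^{-1}\hat r_i)$.
This contradicts (iii).
\end{proof}

\subsection{Finding the paths}

\begin{theorem}[Schrijver \cite{S15}]
For fixed $k$, problem \rf{problem} is solvable in polynomial time for directed planar graphs, and
more generally for directed graphs embedded on any fixed compact surface.
\end{theorem}

\begin{proof}
Apply Propositions \ref{cut} and \ref{words}, and construct $B$, $\hat D$, and the faces of
$\hat D$ by gluing $|W|$ copies of the drawing in $\Delta$.
For each of the $|W|^k$ choices of $\hat s_1,\ldots,\hat s_k$, solve the 2-satisfiability problem
\rf{system}.
If one of them has a solution, Proposition \ref{sufficient} gives the required paths.
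If none has, there are no such paths, by Proposition \ref{necessary}.

Each system can be written down in time polynomial in $n|W|$.
Indeed, in (iii) the element $g$ is determined by $u$ and $u'$.
As $B$ and $gB$ both contain the tile of $u$, their union is a patch, and $\sigma_i(g\hat r_j)$ is
found by going around it.
Similarly, $\sigma_j(g^{-1}\hat r_i)$ is found by going around $B\cup g^{-1}B$.
Since $|W|\leq n^{O(m+1)}$ and $m<6k+3\gamma$, the total time is $n^{O(k(k+\gamma))}$.
\end{proof}

\section{Some remarks and questions}

Suppose that $h$ faces are given whose boundaries together contain all terminals.
Then only $h$ vertices need to be marked in the proof of Proposition \ref{cut}, which gives
$m\leq3(h+\gamma-1)$.
So for fixed $h$ and $\gamma$, the disc $B$ and each system \rf{system} have polynomial size even
if $k$ is part of the input.
For $h=1$ and $\gamma=0$ we have $m=0$, and a single system decides the problem.
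In general, however, we still try $|W|^k$ choices of ends.
So we do not answer the question in \cite{S15} whether it is enough to fix $h$ instead of $k$,
nor the question raised there whether the problem is fixed parameter tractable.

We also do not reprove the algorithm in \cite{S15} for the cohomology feasibility problem over
graph groups.
That result holds for arbitrary directed graphs and is of independent interest.
The proof above shows that the theorem on paths does not need it.

\begin{thebibliography}{99}\small

\bibitem{APT} B. Aspvall, M.F. Plass, R.E. Tarjan,
A linear-time algorithm for testing the truth of certain quantified Boolean formulas,
{\em Information Processing Letters} 8 (1979) 121--123.

\bibitem{BS} J.S. Birman, C. Series,
Geodesics with bounded intersection number on surfaces are sparsely distributed,
{\em Topology} 24 (1985) 217--225.

\bibitem{CCELW} E.W. Chambers, \'E. Colin de Verdi\`ere, J. Erickson, F. Lazarus, K. Whittlesey,
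Splitting (complicated) surfaces is hard,
{\em Computational Geometry} 41 (2008) 94--110.

\bibitem{CE} \'E. Colin de Verdi\`ere, J. Erickson,
Tightening nonsimple paths and cycles on surfaces,
{\em SIAM Journal on Computing} 39 (2010) 3784--3813.

\bibitem{CMPP} M. Cygan, D. Marx, M. Pilipczuk, M. Pilipczuk,
The planar directed $k$-vertex-disjoint paths problem is fixed-parameter tractable,
in: {\em 54th Annual Symposium on Foundations of Computer Science}, IEEE, 2013, pp. 197--206.

\bibitem{E} D. Eppstein,
Dynamic generators of topologically embedded graphs,
in: {\em 14th Annual ACM-SIAM Symposium on Discrete Algorithms}, 2003, pp. 599--608.

\bibitem{FHW} S. Fortune, J. Hopcroft, J. Wyllie,
The directed subgraph homeomorphism problem,
{\em Theoretical Computer Science} 10 (1980) 111--121.

\bibitem{FS} A. Frank, A. Schrijver,
Vertex-disjoint simple paths of given homotopy in a planar graph,
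in: {\em Polyhedral Combinatorics}, DIMACS Series in Discrete Mathematics and Theoretical Computer
Science 1, American Mathematical Society, 1990, pp. 139--161.

\bibitem{H} R. Hassin,
Maximum flow in $(s,t)$ planar networks,
{\em Information Processing Letters} 13 (1981) 107.

\bibitem{L} J.F. Lynch,
The equivalence of theorem proving and the interconnection problem,
{\em ACM SIGDA Newsletter} 5:3 (1975) 31--36.

\bibitem{M} B. Mohar,
A linear time algorithm for embedding graphs in an arbitrary surface,
{\em SIAM Journal on Discrete Mathematics} 12 (1999) 6--26.

\bibitem{NZ} A. Najar, A.L. Zabokritskiy (Yohananov),
Two disjoint shortest paths in planar digraphs,
arXiv:2612.09589, 2026.

\bibitem{S91} A. Schrijver,
Disjoint homotopic paths and trees in a planar graph,
{\em Discrete \& Computational Geometry} 6 (1991) 527--574.

\bibitem{S94} A. Schrijver,
Finding $k$ disjoint paths in a directed planar graph,
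{\em SIAM Journal on Computing} 23 (1994) 780--788.

\bibitem{S12} A. Schrijver,
Free partially commutative groups, cohomology, and paths and circuits in directed graphs on
surfaces, arXiv:1211.3566, 2012.

\bibitem{S15} A. Schrijver,
Finding $k$ partially disjoint paths in a directed planar graph,
arXiv:1504.00185, 2015.

\end{thebibliography}

\end{document}
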